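\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{Re\,}}
\newcommand{\im}{\mathrm{Im\,}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Compact differences and components on the polydisc]
{Compact differences and components of composition operators on the Hardy space of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
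Shapiro and Sundberg conjectured that two composition operators lie in the same component exactly when their difference is compact. The known counterexamples on the disc leave open whether a compact difference forces a common component. We prove that it does not on the Hardy space of the polydisc, in every dimension $d\geq 2$. In fact, a single class modulo the compact operators can meet a continuum of components.
\end{abstract}
\maketitle

\section{Introduction}

Let $\DD^d$ be the unit polydisc of $\CC^d$ and let $H^2(\DD^d)$ be its Hardy space, which consists of the holomorphic functions with square summable Taylor coefficients. A holomorphic self-map $\varphi$ of $\DD^d$, called a symbol, induces the composition operator
\[ C_\varphi f=f\circ\varphi,\qquad f\in H^2(\DD^d). \]
This operator is always bounded when $d=1$, but need not be when $d\geq2$; we refer to \cite{cm} for the general theory. We write $\mathcal C(H^2(\DD^d))$ for the set of bounded composition operators, with the topology of the operator norm.

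Berkson \cite{ber} discovered that $\mathcal C(H^2(\DD))$ has isolated points, and MacCluer \cite{ma} proved that angular derivatives are constant on its components. Shapiro and Sundberg \cite{ss} then proposed the following description of these components.

\medskip
\noindent\textbf{Conjecture.} The operators $C_\varphi$ and $C_\psi$ lie in the same component if and only if $C_\varphi-C_\psi$ is compact.
\medskip

The ``only if'' part is false, as was shown by Bourdon \cite{bourdon} and by Moorhouse and Toews \cite{mt}. Gallardo-Guti\'errez, Gonz\'alez, Nieminen and Saksman \cite{ggns} even found noncompact operators in the component of the compact ones. The ``if'' part has been more resistant, and the available evidence is in its favour. It holds when both operators are compact \cite{ss}, it holds on $H^\infty$ \cite{moz}, and on the Bergman space it holds for Hilbert--Schmidt differences \cite{chk}. See also \cite{km} for symbols which are regular at the boundary.

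In several variables, components and compact differences have been studied on the ball \cite{hm,hmw} and compact differences on the polydisc \cite{ckp}. To our knowledge, the ``if'' part of the conjecture had not been decided on the Hardy space of any of these domains. We show that it fails on the polydisc as soon as there are two variables.

\begin{theorem}\label{thm:main}
Let $d\geq 2$. There exist a Cantor set $T\subseteq(0,1]$ and holomorphic self-maps $\varphi_t$, $t\in T$, of $\DD^d$ such that
\begin{enumerate}[(i)]
\item each $C_{\varphi_t}$ is bounded on $H^2(\DD^d)$;
\item $C_{\varphi_t}-C_{\varphi_s}$ is compact for all $s,t\in T$;
\item for $s\neq t$, the operators $C_{\varphi_s}$ and $C_{\varphi_t}$ lie in different connected components of $\mathcal C(H^2(\DD^d))$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $d\geq2$, both implications of the Shapiro--Sundberg conjecture are false on $H^2(\DD^d)$.
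\end{corollary}

Let us describe the obstruction, for $d=2$. The boundedness of a composition operator with smooth symbol is governed by the invertibility of the differential at the points of $\TT^2$ which are sent into $\TT^2$ (see \cite{ksz,bay,ko}). The sign of the Jacobian at such a point is thus a natural invariant of a component. It is useless as it stands, because a compact perturbation does not change it either. We therefore use symbols $(F,G_t)$ with two kinds of boundary behaviour. Near the circle $\{z_1z_2=1\}$ the operators are not compact. This forces every symbol $(\theta_1,\theta_2)$ in their components to satisfy $\theta_1=F$ and $\theta_2(\zeta,\zeta)=\zeta^{12}$, but it does not determine the derivative of $\theta_2$ across the diagonal. Near a sequence of other circles the operators are locally compact, and yet they would be unbounded if this derivative vanished where these circles meet the diagonal. The signs of the derivative at those points separate the components.

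Section \ref{sec:prelim} contains a lower bound for the distance between two composition operators. A component may contain very irregular symbols, and Section \ref{sec:diagonal} provides the boundary estimates needed to handle them. The maps $\varphi_t$ are constructed in Section \ref{sec:construction}. We prove (i) and (ii) in Section \ref{sec:compact}, and (iii) in Section \ref{sec:components}.

\medskip

We write $X\lesssim Y$ or $Y\gtrsim X$ when $X\leq CY$ for a constant $C$ independent of the variables at hand, and $X\approx Y$ when both $X\lesssim Y$ and $Y\lesssim X$. A subscript indicates a parameter on which $C$ may depend. The open right half-plane is $\CC_+$, and $\Phi(s)=(s-1)/(s+1)$ is the Cayley map from $\CC_+$ onto $\DD$.

\section{Preliminaries}\label{sec:prelim}

We fix coordinates on the torus, list the classical results that we use, and test composition operators on reproducing kernels.

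\subsection{Slices and boundary values}

Every $z\in\TT^2$ can be written uniquely as
\[ z=\big(e^{i(y+x)},e^{i(y-x)}\big),\qquad x\in[-\pi/2,\pi/2),\quad y\in\RR/2\pi\ZZ. \]
The letters $x$ and $y$ will always have this meaning. Thus $z_1z_2=e^{2iy}$, the diagonal of $\TT^2$ is $\{x=0\}$, and the normalized Haar measure is $dm=dx\,dy/2\pi^2$. We denote by $|E|$ the Lebesgue measure of a set $E$ of values of $y$.

The \textbf{slices} of a bounded holomorphic function $G$ on $\DD^2$ are the functions $\zeta\mapsto G(\zeta e^{ix},\zeta e^{-ix})$. We write $G[x,y]$ for the radial limit of this slice at $e^{iy}$. For every $x$ it exists for almost every $y$, and it is the boundary function of $G$. Statements about boundary functions are understood almost everywhere.

We shall use the following facts, for which we refer to \cite{cm,gar,ru}.

\begin{enumerate}[(P1)]
\item (Littlewood) If $\phi:\DD\to\DD$ is holomorphic, then $\|f\circ\phi\|^2\leq\frac{1+|\phi(0)|}{1-|\phi(0)|}\|f\|^2$ for $f\in H^2(\DD)$. By integration over the slices, this also holds for $\phi:\DD^2\to\DD$.
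\item (Kolmogorov) If $U$ is holomorphic on $\DD$ and $\re U\geq0$, then $|\{y:|U(e^{iy})|>\lambda\}|\lesssim|U(0)|/\lambda$ for all $\lambda>0$.
\item If $f\not\equiv0$ is bounded and holomorphic on $\DD^2$, then $\log|f|\in L^1(\TT^2)$.
\item For $d=1,2$ and $f\in H^2(\DD^d)$, the maximal function
\[ f^\star(\alpha)=\sup\{|f(\xi)|:\ \xi\in\DD^d,\ |\xi_k-\alpha_k|\leq3(1-|\xi_k|)\text{ for all }k\} \]
satisfies $\|f^\star\|_{L^2(\TT^d)}\lesssim\|f\|$.
\end{enumerate}

We also need a compactness criterion in one variable, which is contained in the essential norm formula of Cima and Matheson \cite{cima}.

\begin{enumerate}
\item[(P5)] Let $\phi:\DD\to\DD$ be holomorphic. If, for every $\alpha\in\TT$, the function $\re\frac{\alpha+\phi}{\alpha-\phi}$ is the Poisson integral of an absolutely continuous measure, then $C_\phi$ is compact on $H^2(\DD)$.
\end{enumerate}

Finally, if $f(\xi)=\sum_n\xi_1^nf_n(\xi_2)$, then $\|f\|^2=\sum_n\|f_n\|^2$ and
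\begin{equation}\label{eq:cs}
|f(\xi)|^2\leq\frac1{1-|\xi_1|^2}\sum_n|f_n(\xi_2)|^2 .
\end{equation}
Of course the two variables may be exchanged.

\subsection{Reproducing kernels}

Part (a) of the next lemma is the usual Carleson condition. Part (b) is a localized form of Berkson's argument with monomials \cite{ber}. It will be essential that $\delta$ may be much smaller than $\delta_1$ and $\delta_2$.

\begin{lemma}\label{lem:box}
Let $C_\theta,C_\psi\in\mathcal C(H^2(\DD^2))$, $\alpha\in\TT^2$ and $\delta_1,\delta_2\in(0,2]$. Let $E\subseteq\TT^2$ be a measurable set on which $|\theta_1-\alpha_1|\leq\delta_1$ and $|\theta_2-\alpha_2|\leq\delta_2$. Then, with absolute constants:
\begin{enumerate}[(a)]
\item $m(E)\lesssim\|C_\theta\|^2\delta_1\delta_2$.
\item If $1-|\theta_k|\leq\delta\leq|\theta_k-\psi_k|$ on $E$, for some $k\in\{1,2\}$ and some $\delta\in(0,1/2]$, then
\[ m(E)\lesssim\|C_\theta-C_\psi\|^2\delta_1\delta_2 . \]
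\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the normalized reproducing kernel of $H^2(\DD^2)$ at the point $((1-\delta_1/2)\alpha_1,(1-\delta_2/2)\alpha_2)$. Then $|f\circ\theta|^2\gtrsim1/(\delta_1\delta_2)$ on $E$, which gives (a).

To prove (b), let $\Delta=C_\theta-C_\psi$. For all $n\geq0$,
\[ (\theta_k^n-\psi_k^n)\,f\circ\theta=\Delta(\xi_k^nf)-\psi_k^n\,\Delta f, \]
and the right-hand side has norm at most $2\|\Delta\|$. With $r=\sqrt{1-\delta}$ we get
\begin{equation}\label{eq:berkson}
\int_{\TT^2}|f\circ\theta|^2\sum_{n\geq0}r^{2n}|\theta_k^n-\psi_k^n|^2\,dm\leq\frac{4\|\Delta\|^2}\delta .
\end{equation}
Let $a,b\in\overline\DD$ satisfy $1-|a|\leq\delta\leq|a-b|$. Then $1-r^2|a|^2\leq3\delta$ and $|1-r^2\bar ab|\leq3\delta+|a-b|\leq4|a-b|$. If $K_w$ is the reproducing kernel of $H^2(\DD)$ at $w$, computing the distance from $K_{ra}$ to the line $\CC K_{rb}$ gives
\[ \sum_{n\geq0}r^{2n}|a^n-b^n|^2=\|K_{ra}-K_{rb}\|^2\geq\frac{r^2|a-b|^2}{|1-r^2\bar ab|^2(1-r^2|a|^2)}\geq\frac1{96\delta}. \]
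We conclude by restricting the integral in \eqref{eq:berkson} to $E$.
\end{proof}

\section{Functions which are inner on the diagonal}\label{sec:diagonal}

For $N\geq1$, let $\mathcal S_N$ be the set of holomorphic functions $G:\DD^2\to\DD$ such that $G(\zeta,\zeta)=\zeta^N$ for all $\zeta\in\DD$. In this section the constants depend only on $N$.

\subsection{The slope}

A function of $\mathcal S_N$ need not be continuous on $\TT^2$. Nevertheless, it has an expansion in measure across the diagonal.

\begin{lemma}\label{lem:slope}
For every $G\in\mathcal S_N$ there is a real trigonometric polynomial $g$ of degree at most $N$, with $\|g\|_\infty\lesssim1$, such that for all $x$ and all $\lambda>0$,
\begin{equation}\label{eq:slope}
\big|\big\{y:\ |G[x,y]-e^{iNy}(1+ixg(y))|>\lambda\big\}\big|\lesssim\frac{x^2}\lambda .
\end{equation}
The coefficients of $g$ are continuous functions of $G\in\mathcal S_N$ for the norm of $H^2(\DD^2)$.
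\end{lemma}

\begin{proof}
Write $G(\zeta e^{ix},\zeta e^{-ix})=\sum_nc_n(x)\zeta^n$. Each $c_n$ is a trigonometric polynomial of degree at most $n$, bounded by $1$. Hence $c_n'$ and $c_n''$ are $O(1)$ for $n\leq N$. Moreover $c_n(0)=0$ for $n<N$, and $c_N(0)=1$. Since $\re c_N$ has a maximum at $0$, we have $1-\re c_N(x)=O(x^2)$. Set
\[ h(x,y)=\im c_N(x)+2\,\im\sum_{n<N}c_n(x)e^{i(n-N)y},\qquad g(y)=\partial_xh(0,y), \]
so that $h(x,y)=xg(y)+O(x^2)$. The polynomial $g$ is real and bounded by a constant. It depends in a real-linear way on finitely many Taylor coefficients of $G$.

Fix $x$. The bounded function
\[ U(e^{iy})=1-e^{-iNy}G[x,y]+ih(x,y) \]
has no Fourier coefficient of negative index. Its real part is nonnegative, and its mean is $1-\re c_N(x)=O(x^2)$. Therefore \eqref{eq:slope} follows from (P2).
\end{proof}

\begin{definition}
The polynomial $g$ is called the \textbf{slope} of $G$.
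\end{definition}

By \eqref{eq:slope}, $g$ is the limit in measure of $(e^{-iNy}G[x,y]-1)/(ix)$ as $x\to0$. In particular, $g(y)=\partial_x\arg G[0,y]$ when $G$ is a polynomial.

\subsection{A quantitative boundary Schwarz lemma}

Let $\mathcal B_N$ be the set of the functions
\[ B=D^\#/D,\qquad D^\#(\zeta)=\zeta^N\overline{D(1/\bar\zeta)}, \]
where $D$ is a polynomial of degree at most $N$ with $|D-1|\leq1/2$ on $\overline\DD$. These are Blaschke products of degree $N$.

Let $G\in\mathcal S_N$ have slope $g$, and let $A$ be a polynomial of degree at most $N$, bounded by a constant on $\TT$, with $\bar A-A=ig$ on $\TT$. For $|x|$ small, the choice $D=1+xA$ gives some $B_x\in\mathcal B_N$ with $B_x(e^{iy})=e^{iNy}(1+ixg(y))+O(x^2)$. Hence
\begin{equation}\label{eq:blaschke}
\big|\big\{y:\ |G[x,y]-B_x(e^{iy})|>\lambda\big\}\big|\lesssim\frac{x^2}\lambda,\qquad\sup_{|\zeta|\leq1}|B_x(\zeta)-\zeta^N|\lesssim|x| .
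\end{equation}

The following lemma is a quantitative version of the rigidity theorem of Burns and Krantz \cite{bk} and of its extensions to finite Blaschke products \cite{che,bol}. The proof uses a factorization which is familiar for generalized Nevanlinna functions \cite{dlls}.

\begin{lemma}\label{lem:bk}
Let $B\in\mathcal B_N$, let $\phi:\DD\to\DD$ be holomorphic and let $\delta,\rho\in(0,1)$. Assume that $|\phi(e^{iy})-B(e^{iy})|\leq\delta$ for all $y$ in a set $E$ with $|E|\geq\rho$. Then
\[ \sup_{|\zeta|\leq1/2}|\phi(\zeta)-B(\zeta)|\lesssim\delta\rho^{-2N-1}. \]
\end{lemma}

\begin{proof}
Replacing $\phi$ by $(1-\delta)\phi$ and $\delta$ by $2\delta$, we may assume that $\|\phi\|_\infty<1$. By Rouch\'e's theorem, $B-\phi$ has exactly $N$ zeros $a_1,\dots,a_N$ in $\DD$. The function
\[ W(\zeta)=\frac{D(\zeta)^2\,(B(\zeta)-\phi(\zeta))}{\prod_k(\zeta-a_k)(1-\bar a_k\zeta)} \]
is bounded and holomorphic on $\DD$. On $\TT$ we have $D^2B=\zeta^N|D|^2$, so that
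\[ W=\frac{|D|^2}{\prod_k|\zeta-a_k|^2}\Big(1-\frac\phi B\Big)\quad\text{on }\TT . \]
Thus $\re W>0$ on $\DD$. By (P2) applied to $1/W$, we have $|W(e^{iy})|\gtrsim\rho|W(0)|$ outside a set of measure $\rho/3$. We also have $\prod_k|e^{iy}-a_k|^2\gtrsim\rho^{2N}$ outside a set of measure $\rho/3$. Evaluating $W$ at a point of $E$ which avoids both sets, we get $|W(0)|\lesssim\delta\rho^{-2N-1}$. Since $\re W>0$, we have $|W(\zeta)|\lesssim|W(0)|$ for $|\zeta|\leq1/2$, and the lemma follows.
\end{proof}

\section{Construction of the symbols}\label{sec:construction}

On the bidisc, our symbols have the form $\varphi_t=(F,G_t)$. We begin with $G_t$, since the parameters which enter the definition of $F$ depend on it.

\subsection{The second coordinate}

Let
\[ u=\frac{z_1+z_2}2,\qquad v=\frac{z_1-z_2}2,\qquad P=(1-z_1z_2)^4(1-z_1)^{14}. \]
On $\TT^2$ we have $u=e^{iy}\cos x$ and $v=ie^{iy}\sin x$, and
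\[ P[0,y]=-e^{11iy}q(y),\qquad\text{where}\quad q(y)=2^{18}\sin^4(y)\sin^{14}(y/2). \]
For a small constant $\kappa>0$ and for $t\in[0,1]$, we set
\[ G_t=u^{12}+\kappa v\,(u^{11}+tP). \]
Uniformly in $x$, $y$ and $t$,
\[ G_t[x,y]=e^{12iy}\big(\cos^{12}x+i\kappa(1-tq(y))\sin x+O(\kappa x^2)\big). \]
Hence $|G_t|^2\leq\cos^2x+O(\kappa x^2)$ on $\TT^2$. We fix $\kappa$ so small that $|G_t|^2\leq1-x^2/4$. Then $G_t\in\mathcal S_{12}$, the slope of $G_t$ is
\[ g_t=\kappa(1-tq), \]
and, for all $s,t\in[0,1]$,
\begin{equation}\label{eq:G}
1-|G_t|\gtrsim x^2,\qquad|G_t-G_s|\lesssim|x|\,|P|\qquad\text{on }\TT^2 .
\end{equation}

The function $q$ is strictly increasing on $[0,\pi/2]$, with $q(\pi/3)=9$ and $q(4\pi/3)=3^9$. We fix a closed interval $I\subseteq[1,3/2]$ around $\pi/3$ such that $q(I)$ and $q(I+\pi)$ are disjoint subsets of $[1,+\infty)$. Let $\Sigma\subseteq I$ be a Cantor set and let
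\[ T=\{1/q(y):\ y\in\Sigma\}. \]
Let $(I_j)_{j\geq1}$ be the bounded components of $\RR\setminus\Sigma$, let $y_j$ be the midpoint of $I_j$, and set
\[ Y_j(\eta)=\{y:\ \dist(y,y_j+\pi\ZZ)<\eta\}. \]
By construction, for $t\in T$ the slope $g_t$ vanishes neither at $y_j$ nor at $y_j+\pi$.

\begin{lemma}\label{lem:fibre}
For every $j\geq1$ there exist $r_j,M_j>0$ such that, for all $t\in T$, all $y\in Y_j(r_j)$ and all polynomials $f$ in one variable,
\[ \int_{-\pi/2}^{\pi/2}|f(G_t[x,y])|^2\,dx\leq M_j\|f\|^2 . \]
\end{lemma}

\begin{proof}
Since $T$ is compact, there is $r_j>0$ such that $G_t\neq0$ and $|\partial_x\arg G_t|\geq r_j$ whenever $t\in T$, $y\in Y_j(r_j)$ and $|x|\leq r_j$. For $|x|\leq r_j$ we bound $|f(G_t)|$ by $f^\star(G_t/|G_t|)$, we take $\arg G_t$ as a new variable, and we apply (P4). For $|x|>r_j$, the point $G_t[x,y]$ stays in a compact subset of $\DD$ by \eqref{eq:G}.
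\end{proof}

\subsection{The first coordinate}

The function $F$ will have a singularity along each of the circles $\{z_1z_2=e^{2iy_j}\}$, modelled on
\[ \Omega(p)=\int_0^1\frac{e^{-is}+p}{e^{-is}-p}\,\frac{1-s}{s^{3/4}}\,ds . \]
This is the Herglotz integral of a nonnegative density which belongs to $L^{5/4}(\TT)$ and is Lipschitz away from $1$. Therefore $\re\Omega>0$ on $\DD$, $\Omega\in H^1(\DD)$, and $\Omega$ is bounded on $\DD$ outside every neighbourhood of $1$. Moreover $\Omega$ is holomorphic outside the arc $\{e^{-is}:0\leq s\leq1\}$, and it is purely imaginary on the rest of $\TT$. For $p=e^{ir}$ the kernel equals $i\cot((r+s)/2)$. Hence, for small $r>0$,
\begin{equation}\label{eq:omega}
\Omega(e^{ir})\in i\RR,\qquad|\Omega(e^{ir})|\approx r^{-3/4},\qquad|\Omega'(e^{ir})|\lesssim r^{-7/4}.
\end{equation}

\begin{lemma}\label{lem:omega}
Let $L'\subseteq\CC_+$ be compact. There is a nondecreasing function $\gamma$ on $(0,1]$, tending to $0$ at $0$, such that
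\[ \int_{-\eta}^\eta\big|f\circ\Phi\big(\veps\,\Omega(e^{2iy})+w\big)\big|^2dy\leq\gamma(\eta)\|f\|^2 \]
for all $\eta,\veps\in(0,1]$, all $w\in L'$ and all $f\in H^2(\DD)$.
\end{lemma}

\begin{proof}
Let $w_0=\frac12\min_{L'}\re w$ and $\omega=\Phi\circ(\Omega+w_0)$. The function $\re\frac{1+\omega}{1-\omega}=\re\Omega+w_0$ is the Poisson integral of an integrable function. For $\alpha\in\TT\setminus\{1\}$, the function $\re\frac{\alpha+\omega}{\alpha-\omega}$ is bounded, because $\omega(\DD)$ lies in a horodisc at $1$. By (P5), $C_\omega$ is compact. Consequently the norm of $f\mapsto\mathbf 1_J\,C_\omega f$, from $H^2(\DD)$ to $L^2(\TT)$, tends to $0$ as the arc $J$ shrinks to the point $1$.

Now $\Phi\circ(\veps\Omega+w)=\tau\circ\omega$, where
\[ \tau(\zeta)=\Phi\big(\veps\Phi^{-1}(\zeta)+w-\veps w_0\big). \]
This is a self-map of $\DD$, and $\tau(0)$ stays in a compact subset of $\DD$ when $\veps$ and $w$ vary. By (P1), $\|f\circ\tau\|\lesssim\|f\|$, and the lemma follows.
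\end{proof}

Let $\chi:\TT\to[0,1]$ be a smooth function which equals $1$ near $1$ and near $-1$, and which vanishes on some arc $\Gamma$. Let $\Xi_1$ and $\Xi_2$ be holomorphic on $\DD$ and smooth on $\overline\DD$, with
\[ \re\Xi_1(\zeta)=\exp\big(-1/|1-\zeta|^2\big),\qquad\re\Xi_2(\zeta)=\chi(\zeta)|1-\zeta|^{12}\qquad(\zeta\in\TT). \]
We set
\[ S_0(z)=\frac{1+z_1z_2}{1-z_1z_2}+\Xi_1(z_1z_2)+\Xi_2(z_1). \]
On the part of $\TT^2$ where $y\in I+\pi\ZZ$, the function $S_0$ is continuous and has positive real part. Hence
\[ L=\{S_0(z)+w:\ z\in\TT^2,\ y\in I+\pi\ZZ,\ |w|\leq1,\ \re w\geq0\} \]
is a compact subset of $\CC_+$. Let $L'\subseteq\CC_+$ be a compact neighbourhood of $L$, and let $\gamma$ be given by Lemma \ref{lem:omega}. We first choose $\eta_j\in(0,r_j]$ such that
\begin{equation}\label{eq:eta}
(y_j-\eta_j,y_j+\eta_j)\subseteq I_j,\qquad M_j\gamma(\eta_j)\leq2^{-j}.
\end{equation}
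Next we choose $\veps_j\in(0,2^{-j}]$ such that
\begin{equation}\label{eq:eps}
\veps_j\big|\Omega(e^{2i(y-y_j)})\big|\leq2^{-j}\qquad\text{for }y\notin Y_j(\eta_j).
\end{equation}
Finally, we define
\[ S(z)=S_0(z)+\sum_{j\geq1}\veps_j\,\Omega\big(e^{-2iy_j}z_1z_2\big),\qquad F=\Phi\circ S,\qquad\varphi_t=(F,G_t). \]
The series converges absolutely in $H^1$, so its boundary values can be computed term by term. Since $\re S>0$ on $\DD^2$, each $\varphi_t$ is a self-map of $\DD^2$. For $\eta>0$ we put
\[ Y(\eta)=\bigcup_{j\geq1}Y_j\big(\min(\eta,\eta_j)\big). \]

\begin{lemma}\label{lem:F}
The following assertions hold on $\TT^2$.
\begin{enumerate}[(i)]
\item If $y\in Y_j(\eta_j)$, then $S[x,y]-\veps_j\Omega(e^{2i(y-y_j)})\in L$.
\item For every $\eta>0$ there is $c(\eta)>0$ such that $1-|F|\geq c(\eta)$ whenever $y\notin Y(\eta)$ and $\dist(y,\pi\ZZ)\geq\eta$.
\item The function $F$ is smooth on a neighbourhood of $\{z_1z_2=1\}$ in $\TT^2$. There, writing $p=z_1z_2$,
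\[ F=p+O(|1-p|^2),\qquad1-|F|\approx|1-p|^2\Big(e^{-1/|1-p|^2}+\chi(z_1)|1-z_1|^{12}\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $Y_j(\eta_j)$ are pairwise disjoint, so (i) follows from \eqref{eq:eps}. For the other two assertions we use the identities
\[ 1-F=\frac2{1+S},\qquad1-|F|^2=\frac{4\,\re S}{|1+S|^2}. \]
Only finitely many $\eta_j$ exceed $\eta$. By \eqref{eq:eps}, $S$ is therefore bounded on the set described in (ii). On this set $\re S\geq\re\Xi_1(z_1z_2)$ is bounded below, which proves (ii).

Since $y_j\in[1,3/2]$, the sum $\sum_j\veps_j\Omega(e^{-2iy_j}p)$ is holomorphic in a neighbourhood of $p=1$, and purely imaginary on $\TT$ near this point. Thus $1+S=\frac2{1-p}+R$, where $R$ is smooth near $\{z_1z_2=1\}$, and there $\re S=\re\Xi_1(p)+\re\Xi_2(z_1)$. This gives $1-F=\frac{2(1-p)}{2+(1-p)R}$, and (iii) follows.
\end{proof}

\section{Boundedness and compact differences}\label{sec:compact}

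We now prove the first two assertions of Theorem \ref{thm:main} on the bidisc. We cut the torus into four pieces. On two of them each operator is small, on the third one the difference is small, and on the last one the symbols stay away from the boundary.

\begin{theorem}\label{thm:compact}
For all $s,t\in T$, the operator $C_{\varphi_t}$ is bounded on $H^2(\DD^2)$ and $C_{\varphi_t}-C_{\varphi_s}$ is compact.
\end{theorem}

\begin{proof}
For small $\eta>0$, consider the following subsets of $\TT^2$:
\begin{align*}
O_1&=\{y\in Y(\eta)\},\\
O_2&=\{|x|<\eta,\ 1-|F|\geq|x|^{7/8}\},\\
O_3&=\{\dist(y,\pi\ZZ)<\eta\}\setminus O_2,\\
O_4&=\TT^2\setminus(O_1\cup O_2\cup O_3).
\end{align*}
Let $f$ be a polynomial in two variables. In the first three steps, the constants do not depend on $\eta$ or on $f$.

\smallskip
\emph{The set $O_1$.} Write $f(\xi)=\sum_nf_n(\xi_1)\xi_2^n$. Let $y\in Y_j(\eta_j)$ and $a(y)=\veps_j\Omega(e^{2i(y-y_j)})$. The function $w\mapsto f(\Phi(a(y)+w),G_t[x,y])$ is holomorphic on $\CC_+$. By Lemma \ref{lem:F}(i) and the submean value inequality,
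\[ |f(\varphi_t[x,y])|^2\lesssim\int_{L'}\big|f\big(\Phi(a(y)+w),G_t[x,y]\big)\big|^2\,dA(w), \]
where $dA$ is the area measure. On the right-hand side, the first argument of $f$ does not depend on $x$. Hence Lemma \ref{lem:fibre} gives
\[ \int_{-\pi/2}^{\pi/2}|f(\varphi_t[x,y])|^2dx\lesssim M_j\int_{L'}\sum_n\big|f_n\circ\Phi(a(y)+w)\big|^2\,dA(w). \]
We integrate in $y$ by means of Lemma \ref{lem:omega} and sum over $j$:
\begin{equation}\label{eq:O1}
\int_{O_1}|f\circ\varphi_t|^2dm\lesssim\|f\|^2\sum_{j\geq1}M_j\,\gamma\big(\min(\eta,\eta_j)\big).
\end{equation}
By \eqref{eq:eta} and dominated convergence, the last sum is finite and tends to $0$ with $\eta$.

\smallskip
\emph{The set $O_2$.} The slices of $G_t$ are self-maps of $\DD$ which fix $0$. We use \eqref{eq:cs}, and then (P1) on each slice, to get
\begin{equation}\label{eq:O2}
\int_{O_2}|f\circ\varphi_t|^2dm\lesssim\|f\|^2\int_{-\eta}^\eta|x|^{-7/8}dx\lesssim\eta^{1/8}\|f\|^2 .
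\end{equation}

\smallskip
\emph{The set $O_3$.} On $\TT^2$, define
\[ \mathcal Mf=\sup\big\{|f(F,b)|:\ |b-G_t|\leq\tfrac12(1-|G_t|)\big\}. \]
We claim that, for some $\eta_0>0$,
\begin{equation}\label{eq:max}
\int_{\{\dist(y,\pi\ZZ)<\eta_0\}}(\mathcal Mf)^2\,dm\lesssim\|f\|^2 .
\end{equation}
Consider the two points $(x,y)=(0,0)$ and $(0,\pi)$. By Lemma \ref{lem:F}(iii), the gradient of $\arg F$ at these points is $(0,2)$. Since $q(0)=q(\pi)=0$, the gradient of $\arg G_t$ is $(\kappa,12)$. Therefore $(F/|F|,G_t/|G_t|)$ is a diffeomorphism near each of them. As $\mathcal Mf\leq f^\star(F/|F|,G_t/|G_t|)$, (P4) bounds the part of the integral in \eqref{eq:max} where $|x|<\eta_0$, provided $\eta_0$ is small. Where $|x|\geq\eta_0$, the points $b$ stay in a compact subset of $\DD$. There \eqref{eq:cs}, with the variables exchanged, gives $(\mathcal Mf)^2\lesssim\sum_n|f_n(F)|^2$, and we apply (P1) to $F$. This proves \eqref{eq:max}.

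Next we show that $|P|\lesssim\eta^{1/48}|x|$ on $O_3$. If $|x|\geq\eta$, then $|P|\lesssim\eta^4\leq\eta^3|x|$. If $|x|<\eta$, then $z_1$ is close to $\pm1$, so that $\chi(z_1)=1$. Since the point is not in $O_2$, Lemma \ref{lem:F}(iii) yields
\[ |P|^{6/7}\lesssim|1-z_1z_2|^2|1-z_1|^{12}\lesssim1-|F|<|x|^{7/8}, \]
whence $|P|\lesssim|x|^{49/48}\leq\eta^{1/48}|x|$.

In view of \eqref{eq:G}, we have $|G_t-G_s|\lesssim\eta^{1/48}(1-|G_t|)$ on $O_3$. For $\eta$ small, the Schwarz lemma in the second variable gives $|f\circ\varphi_t-f\circ\varphi_s|\lesssim\eta^{1/48}\mathcal Mf$ on this set. By \eqref{eq:max},
\begin{equation}\label{eq:O3}
\int_{O_3}|f\circ\varphi_t|^2dm\lesssim\|f\|^2,\qquad\int_{O_3}|f\circ\varphi_t-f\circ\varphi_s|^2dm\lesssim\eta^{1/24}\|f\|^2 .
\end{equation}

\smallskip
\emph{The set $O_4$.} Here $1-|F|\geq c(\eta)$ by Lemma \ref{lem:F}(ii). Since $O_4$ does not meet $O_2$, we also have $|x|\geq\min(\eta,c(\eta)^{8/7})$. By \eqref{eq:G}, $\varphi_t$ and $\varphi_s$ map $O_4$ into a compact subset of $\DD^2$. By Montel's theorem, $\mathbf 1_{O_4}C_{\varphi_t}$ and $\mathbf 1_{O_4}C_{\varphi_s}$ are compact from $H^2(\DD^2)$ to $L^2(\TT^2)$.

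\smallskip
Using one value of $\eta$, we see that $C_{\varphi_t}$ is bounded. Moreover, \eqref{eq:O1}, \eqref{eq:O2} and \eqref{eq:O3} show that $C_{\varphi_t}-C_{\varphi_s}$ is the norm limit, as $\eta\to0$, of the compact operators $\mathbf 1_{O_4}(C_{\varphi_t}-C_{\varphi_s})$.
\end{proof}

\section{Connected components}\label{sec:components}

\subsection{An open and closed set of composition operators}

All the operators $C_{\varphi_t}$, $t\in T$, belong to
\[ \mathcal X=\big\{C_\theta\in\mathcal C(H^2(\DD^2)):\ \theta_1=F,\ \theta_2\in\mathcal S_{12}\big\}. \]
We show that $\mathcal X$ is at a positive distance from its complement. For the first coordinate we exploit the divergence of a logarithmic integral, as in the isolation theorem of \cite{ss}. For the second one we rely on Section \ref{sec:diagonal}.

\begin{theorem}\label{thm:clopen}
There exists $\veps_0>0$ such that, if $C_\theta\in\mathcal X$, $C_\psi\in\mathcal C(H^2(\DD^2))$ and $\|C_\theta-C_\psi\|\leq\veps_0$, then $C_\psi\in\mathcal X$.
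\end{theorem}

\begin{proof}
Throughout the proof, $\rho>0$ is small and the constants do not depend on $\rho$, $\theta$, $\psi$ or $\veps_0$.

We first show that $\psi_1=F$. Let $\delta=e^{-1/\rho^2}$ and
\[ E=\{z\in\TT^2:\ z_1\in\Gamma,\ |1-z_1z_2|\leq\rho\}, \]
so that $m(E)\approx\rho$. By Lemma \ref{lem:F}(iii), $|F-1|\leq2\rho$ and $1-|F|\leq\delta$ on $E$. Lemma \ref{lem:box}(b), with $\delta_1=2\rho$ and $\delta_2=2$, gives
\[ m\big(E\cap\{|F-\psi_1|\geq\delta\}\big)\lesssim\veps_0^2\rho . \]
If $\veps_0$ is small enough, then $|F-\psi_1|<\delta$ on at least half of $E$. Hence, for some $c>0$,
\[ \int_{\TT^2}\log|F-\psi_1|\,dm\leq\log2-\frac c\rho . \]
We let $\rho\to0$ and deduce from (P3) that $\psi_1=F$.

We now show that $\psi_2\in\mathcal S_{12}$. Let $B_x\in\mathcal B_{12}$ be associated with $\theta_2$ as in \eqref{eq:blaschke}. We set
\[ \ell=\rho^{14},\qquad\delta=M\ell^2/\rho=M\rho^{27},\qquad R=\{|x|\leq\ell,\ |y|\leq\rho\}, \]
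and we let $R'$ be the part of $R$ where $|\theta_2[x,y]-B_x(e^{iy})|\leq\delta$. By \eqref{eq:blaschke}, we can fix the constant $M$ so that $m(R')\geq\frac34m(R)$. On $R'$ we have
\[ 1-|\theta_2|\leq\delta,\qquad|\theta_2[x,y]-e^{12iy}|\lesssim\ell . \]
By Lemma \ref{lem:F}(iii), $F$ is Lipschitz on $R$, and $1-|F|\lesssim\rho^2\rho^{12}=\ell$ there.

We cut $R$ into $O(\rho/\ell)$ rectangles $Q$ with sides at most $2\ell$. By what precedes, each set $\theta(Q\cap R')$ lies within distance $O(\ell)$ of a point of $\TT^2$. Lemma \ref{lem:box}(b), with $\delta_1=\delta_2\approx\ell$, gives
\[ m\big(Q\cap R'\cap\{|\theta_2-\psi_2|\geq\delta\}\big)\lesssim\veps_0^2\ell^2 . \]
We sum over $Q$. If $\veps_0$ is small enough, we find that $|\psi_2[x,y]-B_x(e^{iy})|\leq2\delta$ on at least half of $R$. By Fubini's theorem, there is $x\in[-\ell,\ell]$ for which this inequality holds on a set of values of $y$ of measure at least $\rho$. We apply Lemma \ref{lem:bk} to the corresponding slice of $\psi_2$ and we use \eqref{eq:blaschke} once more:
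\[ \sup_{|\zeta|\leq1/2}\big|\psi_2(\zeta e^{ix},\zeta e^{-ix})-\zeta^{12}\big|\lesssim\delta\rho^{-25}+\ell\lesssim\rho^2 . \]
As $\rho\to0$ we have $x\to0$, and we obtain $\psi_2(\zeta,\zeta)=\zeta^{12}$ for $|\zeta|\leq1/2$, hence on $\DD$.
\end{proof}

\subsection{The sign of the slope}

By \eqref{eq:O1}, the singularities of $F$ along the circles $\{z_1z_2=e^{2iy_j}\}$ do not contribute to the essential norm of $C_{\varphi_t}$. They do, however, restrict the slope of every bounded operator in $\mathcal X$.

\begin{theorem}\label{thm:sign}
Let $C_\theta\in\mathcal X$ and let $g$ be the slope of $\theta_2$. Then $g(y_j)\neq0$ for every $j\geq1$.
\end{theorem}

\begin{proof}
Assume that $g(y_j)=0$. The constants below may depend on $j$ and on $\theta$. For small $\rho>0$, we set
\[ J=[y_j+\rho,y_j+2\rho],\qquad\sigma=\rho^{7/4},\qquad\ell=\rho^{11/8}. \]
For $|x|\leq\ell$ and $y\in J$, we have $|xg(y)|\lesssim\ell\rho\leq\sigma$. Moreover $\ell^2/\sigma=\rho$. Hence \eqref{eq:slope}, with $\lambda$ equal to a large multiple of $\sigma$, shows that
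\begin{equation}\label{eq:flat}
|\theta_2[x,y]-e^{12iy}|\lesssim\sigma
\end{equation}
on at least half of $[-\ell,\ell]\times J$. We cut $J$ into equal intervals whose length is between $\sigma/2$ and $\sigma$. For one of them, say $J'$, inequality \eqref{eq:flat} holds on a set $E\subseteq[-\ell,\ell]\times J'$ with $m(E)\gtrsim\ell\sigma$. In particular, $\theta_2(E)$ lies within distance $O(\sigma)$ of a point of $\TT$.

By \eqref{eq:omega}, the function $\veps_j\Omega(e^{2i(y-y_j)})$ is purely imaginary on $J'$, its modulus is comparable to $\rho^{-3/4}$, and its oscillation on $J'$ is $O(\sigma\rho^{-7/4})=O(1)$. By Lemma \ref{lem:F}(i), there is a real number $\Lambda$ such that $|\Lambda|\approx\rho^{-3/4}$ and $|S-i\Lambda|\lesssim1$ on $E$. Therefore, on $E$,
\[ |F-\Phi(i\Lambda)|=\frac{2|S-i\Lambda|}{|1+S|\,|1+i\Lambda|}\lesssim\rho^{3/2}. \]
Since $\Phi(i\Lambda)\in\TT$, Lemma \ref{lem:box}(a) gives $\ell\sigma\lesssim\rho^{3/2}\sigma$. This means that $\rho^{11/8}\lesssim\rho^{3/2}$, which is false for small $\rho$.
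\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $d=2$. Assertions (i) and (ii) are given by Theorem \ref{thm:compact}. Let $s\neq t$ be in $T$, and suppose that $C_{\varphi_s}$ and $C_{\varphi_t}$ belong to a connected set $\mathcal Z\subseteq\mathcal C(H^2(\DD^2))$. By Theorem \ref{thm:clopen}, $\mathcal X$ is open and closed, so $\mathcal Z\subseteq\mathcal X$.

Write $s=1/q(y')$ and $t=1/q(y'')$, with $y',y''\in\Sigma$. Since $\Sigma$ is a Cantor set, some $y_j$ lies between $y'$ and $y''$. As $q$ is strictly increasing on $I$, the numbers
\[ g_s(y_j)=\kappa\Big(1-\frac{q(y_j)}{q(y')}\Big)\quad\text{and}\quad g_t(y_j)=\kappa\Big(1-\frac{q(y_j)}{q(y'')}\Big) \]
have opposite signs. Consider the function which assigns to $C_\theta\in\mathcal X$ the value at $y_j$ of the slope of $\theta_2$. Since $\theta_2$ is the image under $C_\theta$ of the second coordinate function, Lemma \ref{lem:slope} shows that this real function is continuous. It must therefore vanish somewhere on $\mathcal Z$, which contradicts Theorem \ref{thm:sign}.

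Assume now that $d>2$. Let $V:H^2(\DD^2)\to H^2(\DD^d)$ be the natural isometry, whose adjoint is $V^*f=f(z_1,z_2,0,\dots,0)$. The symbols
\[ \widetilde\varphi_t(z)=(\varphi_t(z_1,z_2),0,\dots,0) \]
satisfy $C_{\widetilde\varphi_t}=VC_{\varphi_t}V^*$, which gives (i) and (ii). If $C_\theta\in\mathcal C(H^2(\DD^d))$, then $V^*C_\theta V$ is the composition operator with symbol $(\theta_1,\theta_2)(z_1,z_2,0,\dots,0)$. Thus $C_\theta\mapsto V^*C_\theta V$ is a continuous map from $\mathcal C(H^2(\DD^d))$ to $\mathcal C(H^2(\DD^2))$. It sends $C_{\widetilde\varphi_t}$ to $C_{\varphi_t}$, and (iii) follows from the case $d=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} disproves the ``if'' part. By \cite{bourdon,mt}, there are self-maps $\phi$ and $\psi$ of $\DD$ such that $C_\phi$ and $C_\psi$ lie in the same component of $\mathcal C(H^2(\DD))$ while $C_\phi-C_\psi$ is not compact. Let $V:H^2(\DD)\to H^2(\DD^d)$ be the natural isometry. As above, $C\mapsto VCV^*$ maps $\mathcal C(H^2(\DD))$ continuously into $\mathcal C(H^2(\DD^d))$. Hence $VC_\phi V^*$ and $VC_\psi V^*$ lie in the same component, and their difference is not compact.
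\end{proof}

\begin{remark}
The usual way to connect two composition operators is to follow the segment which joins their symbols, as in \cite{mt}. Our symbols all lie on the single segment $(F,G_t)$, $0\leq t\leq1$. By Theorem \ref{thm:sign}, $C_{\varphi_t}$ is unbounded at each of the parameters $t=1/q(y_j)$, and every gap of $T$ contains one of these.
\end{remark}

\begin{remark}
The proof depends on the existence of unbounded composition operators, and on the possibility of freezing one coordinate of a symbol while moving the other. It does not decide the ``if'' part of the conjecture on the disc or on the ball.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bay} F. Bayart, \emph{Composition operators on the polydisk induced by affine maps}, J. Funct. Anal. \textbf{260} (2011), 1969--2003.

\bibitem{ber} E. Berkson, \emph{Composition operators isolated in the uniform operator topology}, Proc. Amer. Math. Soc. \textbf{81} (1981), 230--232.

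\bibitem{bol} V. Bolotnikov, \emph{A uniqueness result on boundary interpolation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1705--1715.

\bibitem{bourdon} P. S. Bourdon, \emph{Components of linear-fractional composition operators}, J. Math. Anal. Appl. \textbf{279} (2003), 228--245.

\bibitem{bk} D. M. Burns and S. G. Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. \textbf{7} (1994), 661--676.

\bibitem{che} D. Chelst, \emph{A generalized Schwarz lemma at the boundary}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3275--3278.

\bibitem{chk} B. R. Choe, T. Hosokawa and H. Koo, \emph{Hilbert--Schmidt differences of composition operators on the Bergman space}, Math. Z. \textbf{269} (2011), 751--775.

\bibitem{ckp} B. R. Choe, H. Koo and I. Park, \emph{Compact differences of composition operators over polydisks}, Integral Equations Operator Theory \textbf{73} (2012), 57--91.

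\bibitem{cima} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. \textbf{179} (1997), 59--64.

\bibitem{cm} C. C. Cowen and B. D. MacCluer, \emph{Composition operators on spaces of analytic functions}, CRC Press, Boca Raton, 1995.

\bibitem{dlls} A. Dijksma, H. Langer, A. Luger and Yu. Shondin, \emph{A factorization result for generalized Nevanlinna functions of the class $\mathcal N_\kappa$}, Integral Equations Operator Theory \textbf{36} (2000), 121--125.

\bibitem{ggns} E. A. Gallardo-Guti\'errez, M. J. Gonz\'alez, P. J. Nieminen and E. Saksman, \emph{On the connected component of compact composition operators on the Hardy space}, Adv. Math. \textbf{219} (2008), 986--1001.

\bibitem{gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{hm} C. Hammond and B. D. MacCluer, \emph{Isolation and component structure in spaces of composition operators}, Integral Equations Operator Theory \textbf{53} (2005), 269--285.

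\bibitem{hmw} K. Heller, B. D. MacCluer and R. J. Weir, \emph{Compact differences of composition operators in several variables}, Integral Equations Operator Theory \textbf{69} (2011), 247--268.

\bibitem{ksz} H. Koo, M. Stessin and K. Zhu, \emph{Composition operators on the polydisc induced by smooth symbols}, J. Funct. Anal. \textbf{254} (2008), 2911--2925.

\bibitem{ko} \L. Kosi\'nski, \emph{Composition operators on the polydisc}, J. Funct. Anal. \textbf{284} (2023), 109801.

\bibitem{km} T. Kriete and J. Moorhouse, \emph{Linear relations in the Calkin algebra for composition operators}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2915--2944.

\bibitem{ma} B. D. MacCluer, \emph{Components in the space of composition operators}, Integral Equations Operator Theory \textbf{12} (1989), 725--738.

\bibitem{moz} B. D. MacCluer, S. Ohno and R. Zhao, \emph{Topological structure of the space of composition operators on $H^\infty$}, Integral Equations Operator Theory \textbf{40} (2001), 481--494.

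\bibitem{mt} J. Moorhouse and C. Toews, \emph{Differences of composition operators}, Contemp. Math. \textbf{321} (2003), 207--213.

\bibitem{ru} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

\bibitem{ss} J. H. Shapiro and C. Sundberg, \emph{Isolation amongst the composition operators}, Pacific J. Math. \textbf{145} (1990), 117--152.

\end{thebibliography}

\end{document}
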